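\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Embedding problems for automorphism groups]{Embedding problems for automorphism groups: restricted ramification and arbitrary base fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

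\begin{abstract}
Fehm, Legrand, and Paran proved that every finite embedding problem over $k(T)$ has a regular solution if solution fields need not be normal. We show that all new ramification can be confined to at most three places that do not depend on the group, and we determine the fields $k$ for which none is needed in genus at least two. We also prove that all finite embedding problems over a field have solutions if and only if its absolute Galois group involves every finite group and has no non-trivial abelian closed normal subgroup.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The inverse Galois problem asks which finite groups are Galois groups over a given field. Embedding problems ask, more precisely, which of these groups can be realized on top of an extension given in advance. D\`ebes and Deschamps \cite{DD97} conjectured that, for every field $k$, each finite split embedding problem over $k(T)$ has a regular Galois solution. This is known if $k$ is ample \cite{Pop96}, and open for $k=\Qq$.

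Much more is known when Galois groups are replaced by automorphism groups of extensions that need not be normal. Every finite group is such an automorphism group over $\Qq$ \cite{FK78, Fri80}, over every Hilbertian field \cite{LP18}, and regularly over every $k(T)$ \cite{DL21}. For embedding problems, Fehm, Legrand, and Paran proved the following (see \S\ref{ssec:fep} for the terminology):

\begin{theorem}[{\cite[Theorem 4.1 and Corollary 4.2]{FLP19}}] \label{thm:flp}
For every field $k$, all finite embedding problems over $k(T)$ have regular solutions. Consequently, all finite embedding problems over Hilbertian fields have solutions.
\end{theorem}

The proof specializes auxiliary indeterminates. It gives no control on the ramification of the solutions, and says nothing about non-Hilbertian fields. For the realization of groups, as opposed to embedding problems, both points were taken up by Entin \cite{Ent24}, using joint work with Tsang \cite{ET24}. He realized every finite group over any global function field with a single ramified place, and over any field that has Galois extensions of group $A_n$ or $S_n$ for infinitely many $n$. The everywhere unramified case, in genus at least two, is left open in \cite[\S1.1]{Ent24}.

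We settle both points for embedding problems. Our first result strengthens the first half of Theorem \ref{thm:flp}. Throughout, $k_0$ denotes the prime field of $k$.

\begin{theorem} \label{thm:intro1}
Let $k$ be a field, $L/k(T)$ a finite separable extension, and $g$ the genus of $L\overline{k}$. There is a set $S$ of at most three places of $k(T)/k$ such that every finite embedding problem $G \rightarrow \Aut(L/k(T))$ has a regular solution whose solution field is tamely ramified over $L$ and unramified over $L$ outside $S$. Moreover:

\noindent
{\rm (1)} If $g \geq 1$ or $[L:k(T)] \geq 3$, then one can take $|S|=1$.

\noindent
{\rm (2)} If $g \geq 2$, and if $k$ is Hilbertian or satisfies $k^{\sep}=k\overline{k_0}$, then one can take $S=\emptyset$.
\end{theorem}

\noindent
Part (2) covers all finitely generated, $p$-adic, real closed, and separably closed fields. Three places are needed for $L=\Cc(T)$, and (2) is false for $k=\Cc((u))$ (Remark \ref{rk:example}). Theorem \ref{thm:main} gives a more precise version, in which $S$ is prescribed and the fields $k$ for which the conclusion of (2) holds are determined exactly.

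Our second result replaces Hilbertianity in Theorem \ref{thm:flp} by a necessary and sufficient condition on the absolute Galois group $\GG_K$:

\begin{theorem} \label{thm:intro2}
For a field $K$, the following are equivalent:

\noindent
{\rm (1)} Every finite embedding problem over $K$ has a solution.

\noindent
{\rm (2)} Every finite group is a subquotient of $\GG_K$, and $\GG_K$ has no non-trivial abelian closed normal subgroup.
\end{theorem}

\begin{corollary} \label{coro:intro}
Every finite embedding problem over $K$ has a solution in each of these cases:

\noindent
{\rm (1)} $K$ has no non-trivial Henselian valuation, and every finite group is the automorphism group of a finite separable extension of $K$.

\noindent
{\rm (2)} Some finite separable extension of $K$ is Hilbertian.
\end{corollary}

\noindent
For instance, (2) applies to the field of totally real numbers and to the solvable closure of $\Qq$, which are not Hilbertian. The condition on valuations in (1) cannot be dropped: every finite group is an automorphism group over $\Qq((t))$, but the inertia subgroup of $\GG_{\Qq((t))}$ is abelian and normal.

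Both theorems come from one criterion for profinite groups, Theorem \ref{thm:crit}. It uses neither patching nor specialization, but it relies on the classification of finite simple groups through Lemma \ref{lem:simple}. Our solution fields are not normal in general, and we make no claim about the D\`ebes--Deschamps conjecture itself. In fact, the Galois analogue of Theorem \ref{thm:intro1} is false, as tame fundamental groups of curves over $\overline{k}$ are finitely generated.

\section{Terminology and notation} \label{sec:basics}

Subgroups of profinite groups are closed and homomorphisms are continuous. We write $N_\Pi(\cdot)$ and $C_\Pi(\cdot)$ for normalizers and centralizers in a group $\Pi$.

\subsection{Finite embedding problems} \label{ssec:fep}

We follow \cite[\S2.2]{FLP19}. A {\it finite embedding problem} over a field $K$ is an epimorphism $\alpha : G \rightarrow \Aut(L/K)$ with $G$ finite and $L/K$ finite and separable. A {\it solution} consists of a finite separable extension $E/L$, such that all elements of $\Aut(E/K)$ preserve $L$, and an isomorphism $\beta : \Aut(E/K) \rightarrow G$ for which $\alpha \circ \beta$ is restriction to $L$. If $K$ is a function field over $k$, the solution is {\it regular} if the {\it solution field} $E$ satisfies $E \cap \overline{k} = L \cap \overline{k}$. We use the same words for homomorphisms $\alpha$ that are not surjective.

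Let $\Pi$ be a profinite group, $\Delta$ a normal subgroup, and $U$ an open subgroup. A {\it solution} to a homomorphism $\alpha : G \rightarrow N_\Pi(U)/U$ consists of an open subgroup $V \subseteq U$ with $N_\Pi(V) \subseteq N_\Pi(U)$ and an isomorphism $\beta : N_\Pi(V)/V \rightarrow G$ for which $\alpha \circ \beta$ is the natural map. It is {\it $\Delta$-regular} if $V\Delta = U\Delta$. If $\Pi=\Gal(\Omega/K)$ and $U=\Gal(\Omega/L)$, then $N_\Pi(U)/U=\Aut(L/K)$, and the subgroups $V$ correspond to the solution fields contained in $\Omega$.

\subsection{Universal groups} \label{ssec:univ}

A profinite group {\it involves} a finite group if the latter is a quotient of one of its subgroups. It is {\it universal} if it involves every finite group or, equivalently, $A_n$ for infinitely many $n$. If $D$ is normal in $\Pi$, a simple group involved in $\Pi$ is involved in $D$ or in $\Pi/D$. Hence, if $\Pi$ is universal, so are its open subgroups and its normal subgroups with pro-$p$ quotient.

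\subsection{Hypercentral elements} \label{ssec:hyper}

Let $U$ be a normal subgroup of a profinite group $\Pi$. For an open normal subgroup $M$ of $\Pi$, let $M^*$ be the union of the chain defined by $M_0=M$ and
$$M_{i+1}=\{\sigma \in \Pi : [\sigma,u] \in M_i \text{ for all } u \in U\}.$$
Then $M^*$ is open and normal, it decreases with $M$, and the image of $U$ in $\Pi/M^*$ has trivial centralizer. Set
$$Z_\Pi(U)=\bigcap_M M^*.$$
This normal subgroup consists of all $\sigma$ such that the iterated commutators $[\sigma,u_1,\dots,u_n]$ tend to $1$ as $n \rightarrow \infty$, uniformly in $u_1,\dots,u_n \in U$.

We write $Z_\infty(U)$ for $Z_U(U)$. One has $Z_\Pi(U) \cap U_1 \subseteq Z_\infty(U_1)$ for every subgroup $U_1$ of $U$, and every epimorphism $U \rightarrow U'$ maps $Z_\infty(U)$ into $Z_\infty(U')$. For finite $U$, the group $Z_\infty(U)$ is the usual hypercenter. Passing to the limit, we get in general that $Z_\infty(U)$ is pronilpotent, and that its pro-$p$ elements commute with all pro-$\ell$ elements of $U$, for any primes $p \neq \ell$.

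\begin{lemma} \label{lem:hyper}
Suppose $U$ is open. Then $Z_\Pi(U) \subseteq U$ if and only if $\Pi$ has an open normal subgroup $M \subseteq U$ with $C_{\Pi/M}(U/M)=1$.
\end{lemma}

\begin{proof}
For such an $M$, one has $Z_\Pi(U) \subseteq M^*=M$. Conversely, if $Z_\Pi(U) \subseteq U$, then some $M^*$ is contained in $U$ by compactness, and this $M^*$ has the required property.
\end{proof}

\subsection{Absolute Galois groups} \label{ssec:abs}

We shall use two classical facts. By Artin--Schreier theory, a non-trivial element of finite order in $\GG_K$ moves $\sqrt{-1}$ and has a centralizer of order $2$. In particular, an infinite absolute Galois group has no non-trivial finite normal subgroup.

If $K$ is Hilbertian, then $\GG_K$ is universal, as it maps onto every $S_n$. By Weissauer's theorem \cite[Theorem 13.9.1]{FJ08}, every proper finite separable extension of a Galois extension of $K$ is again Hilbertian. Hence, $\GG_K$ has no non-trivial pronilpotent normal subgroup.

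\section{Two general results about profinite groups} \label{sec:general}

The aim of this section is to prove Theorem \ref{thm:crit}. The main step is Proposition \ref{prop:split}, which shows that, for the purpose of computing normalizers, a universal normal subgroup can be traded for an arbitrary finite direct factor.

\subsection{Producing a finite direct factor}

\begin{proposition} \label{prop:split}
Let $D$ be a universal normal subgroup of a profinite group $\Pi$, and let $B$ be a finite group. There are an open subgroup $N$ of $\Pi$ and an epimorphism
$$\varphi : N \rightarrow (\Pi/D) \times B,$$
whose first coordinate is the natural map, such that, for every subgroup $H$ of $(\Pi/D) \times B$,
\begin{equation} \label{eq:norm}
N_\Pi(\varphi^{-1}(H)) = \varphi^{-1}\big(N_{(\Pi/D) \times B}(H)\big).
\end{equation}
\end{proposition}

This may be seen as a relative version of the theorem of Entin and Tsang \cite{ET24} that every finite group is a normalizer quotient of all large symmetric and alternating groups. The use of graphs in this subject goes back to \cite{FK78}. We need the following lemma, which is proved in Appendix \ref{app}.

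\begin{lemma} \label{lem:simple}
For every $n_0 \geq 5$, there is $n_1 \geq 5$ such that each finite simple group involving $A_{n_1}$ has a (possibly trivial) Sylow subgroup whose normalizer has a composition factor $A_n$ with $n \geq n_0$.
\end{lemma}

Consider pairs $(\Pi,D)$ with $D$ normal in $\Pi$. A {\it reduction} of $(\Pi,D)$ is a pair
$$(N/J, (N \cap D)/J),$$
where $N$ is an open subgroup with $ND=\Pi$, where $J \subseteq D$ is a normal subgroup of $N$, and where
\begin{equation} \label{eq:tight}
\text{every subgroup of $\Pi$ in which $J$ is subnormal is contained in $N$.}
\end{equation}
A reduction does not change the quotient $\Pi/D$. Moreover, a reduction of a reduction is a reduction. Indeed, let the second one be given by $J \subseteq J' \subseteq N' \subseteq N$. If $J'$ is subnormal in $H$, then so is $J$. Hence $H \subseteq N$, and then $H/J \subseteq N'/J$.

\begin{lemma} \label{lem:red}
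A subgroup $J$ of $D$ and its normalizer $N=N_\Pi(J)$ define a reduction of $(\Pi,D)$ in each of the following cases, where $X \subseteq D$ denotes a finite normal subgroup of $\Pi$:

\noindent
{\rm (a)} $J$ is normal in $\Pi$.

\noindent
{\rm (b)} $J$ is a Sylow subgroup of $X$.

\noindent
{\rm (c)} $J \subseteq X$ is a direct product of non-abelian simple groups, $C_X(J)=1$, and all $\Pi$-conjugates of $J$ are $X$-conjugates of $J$.
\end{lemma}

\begin{proof}
Case (a) is clear. In the other cases, $N$ is open and $NX=\Pi$ by the Frattini argument. Suppose $J$ is subnormal in $H$. It suffices to show that $J$ is characteristic in the normal subgroup $H \cap X$ of $H$. In case (b), this holds as $J$ is a subnormal Sylow subgroup of $H \cap X$. In case (c), the simple factors of $J$ are components (quasisimple subnormal subgroups) of $H \cap X$. Distinct components of a finite group commute \cite[\S31]{Asc00} and $C_X(J)=1$, so there are no others. Thus $J$ is generated by all components of $H \cap X$.
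\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
By Frucht's theorem \cite{Fru39}, $B$ is the automorphism group of a finite simple graph, with vertex set $\mathcal{V} \neq \emptyset$. Let
$$\Lambda = \bigsqcup_e \, \{1,\dots,5\}^e,$$
where $e$ runs over the one-element subsets of $\mathcal{V}$ and the edges. Set $a=|\Lambda|$, a multiple of $5$. The group $R=A_5^{\mathcal{V}}$ acts faithfully on $\Lambda$, coordinate by coordinate, so $R \subseteq S_a$. Distinct points of $\Lambda$ have distinct stabilizers, hence $C_{S_a}(R)=1$. The normalizer of $R$ permutes its simple factors, and also its orbits. As the orbit indexed by $e$ is moved exactly by the factors indexed by the elements of $e$, the induced permutations of $\mathcal{V}$ preserve the edges. Conversely, each automorphism of the graph acts on $\Lambda$ and normalizes $R$. We obtain an epimorphism
\begin{equation} \label{eq:graph}
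N_{S_a}(R) \rightarrow B.
\end{equation}
We now apply successive reductions, and denote the current pair by $(\Pi,D)$ at each stage.

Firstly, we arrange that $D$ is finite and contains a normal subgroup $X \cong A_n^m$ of $\Pi$, with $m \geq 1$ and $n \geq n_0 = 5a+6$. Take $n_1$ as in Lemma \ref{lem:simple}. As $D$ is universal, we may assume by (a) that $D$ is finite and involves $A_{n_1}$. Some chief factor of $\Pi$ inside $D$ is then a power of a simple group involving $A_{n_1}$. By (a), we may assume that this factor is a normal subgroup of $\Pi$. Apply (b) to it, with the prime given by Lemma \ref{lem:simple}. The new group $D$ has a composition factor $A_n$ with $n \geq n_0$, so some chief factor of $\Pi$ inside $D$ is a power of $A_n$. It remains to use (a) once more.

Secondly, we arrange that $D$ contains a normal subgroup of $\Pi$ isomorphic to $S_a^m$. Consider the natural intransitive subgroup $J_0=A_5^a \times A_{n-5a}$ of $A_n$. Its centralizer in $S_n$ is trivial, and its normalizer $(S_5 \wr S_a) \times S_{n-5a}$ contains odd permutations. Since $\Aut(X)=S_n \wr S_m$, the subgroup $J=J_0^m$ of $X$ satisfies (c). After this reduction, $D$ contains the normal subgroup
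$$N_X(J)/J \cong ((\Zz/2\Zz) \wr S_a)^m$$
of $\Pi$. By (a), we may divide by the largest normal $2$-subgroup of this group, which leaves $S_a^m$.

Thirdly, let $X=S_a^m$ be this normal subgroup, and let $J$ be the diagonal copy of $R$ in $X$. As $a \geq 5$ and $a \neq 6$, one has $\Aut(X)=X \rtimes S_m$. The factor $S_m$ centralizes $J$, and $C_X(J)=C_{S_a}(R)^m=1$, so $J$ satisfies (c). If $(x_1,\dots,x_m) \in X$ normalizes $J$, then all $x_i$ normalize $R$ and induce the same automorphism of it. Hence they are equal. Therefore,
$$N_{\Aut(X)}(J) = N_X(J) \times S_m \quad \text{and} \quad N_X(J) \cong N_{S_a}(R).$$
With \eqref{eq:graph}, this gives a homomorphism $N_\Pi(J) \rightarrow N_{\Aut(X)}(J) \rightarrow B$ that is trivial on $J$ and surjective on $N_X(J)$. After the reduction defined by $J$, we thus have a homomorphism $\psi : \Pi \rightarrow B$ with $\psi(D)=B$. Dividing by $D \cap \ker(\psi)$, we reach the pair $((\Pi/D) \times B, B)$.

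Finally, return to the original pair. Let $J \subseteq N$ define the composite of all these reductions, and let $\varphi : N \rightarrow N/J = (\Pi/D) \times B$ be the quotient map. For every subgroup $H$ of $N/J$, the group $J$ is subnormal in $N_\Pi(\varphi^{-1}(H))$. By \eqref{eq:tight}, this normalizer lies in $N$, which gives \eqref{eq:norm}.
\end{proof}

\subsection{A criterion for the existence of solutions}

\begin{theorem} \label{thm:crit}
Let $\Pi$ be a profinite group, $\Delta$ a normal subgroup, and $U$ an open subgroup. Set $\Pi_0=N_\Pi(U)$ and $\Gamma=\Pi_0/U$. The following are equivalent:

\noindent
{\rm (1)} Every homomorphism from a finite group to $\Gamma$ has a $\Delta$-regular solution.

\noindent
{\rm (2)} Every split epimorphism from a finite group to $\Gamma$ has a $\Delta$-regular solution.

\noindent
{\rm (3)} The group $\Delta$ is universal and $Z_{\Pi_0}(U) \subseteq U$.
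\end{theorem}

\begin{proof}
Clearly, (1) implies (2). Assume (2). Given a finite group $H$, let $V$ be a $\Delta$-regular solution to the projection $H \times \Gamma \rightarrow \Gamma$. Then $N_U(V)/V \cong H$. Since $V \subseteq N_U(V) \subseteq V\Delta$, the group $N_U(V) \cap \Delta$ maps onto $H$. Hence $\Delta$ is universal.

Next, let $V$ be a solution to the projection $\alpha : S_3^{\Gamma} \rtimes \Gamma \rightarrow \Gamma$, whose kernel has trivial centralizer. Let $M$ be the largest normal subgroup of $\Pi_0$ contained in $V$, and write $C_{\Pi_0/M}(U/M)=C/M$. As $[C,U] \subseteq M \subseteq V$, the group $C$ normalizes $V$, and its image in $N_\Pi(V)/V$ centralizes $N_U(V)/V \cong \ker(\alpha)$. Thus $C \subseteq V$. But $C$ is normal in $\Pi_0$, so $C=M$. Now (3) follows from Lemma \ref{lem:hyper}.

Finally, assume (3) and let $\alpha : G \rightarrow \Gamma$ be a homomorphism, with $G$ finite. By Lemma \ref{lem:hyper}, there is an open normal subgroup $M \subseteq U$ of $\Pi_0$ with
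\begin{equation} \label{eq:cent}
C_{\Pi_0/M}(U/M)=1.
\end{equation}
Let $D$ be the intersection of $\Delta$ with all $\Pi$-conjugates of $M$. It is normal in $\Pi$ and open in $\Delta$, hence universal. Apply Proposition \ref{prop:split} to $D$ and to the fiber product
$$B=\{(x,\tau M) \in G \times (\Pi_0/M) : \alpha(x)=\tau U\},$$
and consider the open subgroup
$$H=\{(uD,(1,uM)) : u \in U\}$$
of $(\Pi/D) \times B$. An element $(\sigma D,(x,\tau M))$ normalizes $H$ if and only if $\sigma \in \Pi_0$ and $\sigma u \sigma^{-1}M=\tau u \tau^{-1}M$ for all $u \in U$. By \eqref{eq:cent}, the last condition means $\sigma M=\tau M$. So the normalizer of $H$ is
$$\{(\sigma D,(x,\sigma M)) : \sigma \in \Pi_0, \ x \in G, \ \alpha(x)=\sigma U\},$$
and the coordinate $x$ maps it onto $G$ with kernel $H$. Set $V=\varphi^{-1}(H)$. By \eqref{eq:norm}, one has $N_\Pi(V) \subseteq \Pi_0$, and the coordinate $x$ induces an isomorphism $\beta : N_\Pi(V)/V \rightarrow G$ with $\alpha(\beta(\sigma V))=\sigma U$. Moreover, $VD=U$. Hence $V$ is a $\Delta$-regular solution to $\alpha$.
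\end{proof}

\section{Proof of Theorem \ref{thm:intro1}} \label{sec:curves}

Let $k$ be a field, $k(T) \subseteq K \subseteq L$ finite separable extensions, and $S$ a finite set of places of $K/k$. Let $X$ be the smooth projective $\overline{k}$-curve with function field $L\overline{k}$, let $g$ be its genus, and let $\Sigma$ be the set of its points above $S$. Say that $(L/K,S)$ is {\it hyperbolic} if $2g-2+|\Sigma|>0$. Say that $S$ {\it suffices for $L/K$} if every homomorphism from a finite group to $\Aut(L/K)$ has a regular solution whose solution field is tamely ramified over $L$ and unramified over $L$ outside $S$. We prove the following more precise form of Theorem \ref{thm:intro1}:

\begin{theorem} \label{thm:main}
{\rm (1)} If $S$ suffices for $L/K$, then $(L/K,S)$ is hyperbolic.

\noindent
{\rm (2)} If $(L/K,S)$ is hyperbolic and $\Aut(L/K)$ acts faithfully on the set of places of $L$ above $S$, then $S$ suffices for $L/K$.

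\noindent
{\rm (3)} Consider the following condition on $k$:
\begin{equation} \label{eq:star}
\text{$Z_\infty(\GG_{k'})$ acts faithfully on $\overline{k_0}$ for every finite separable extension $k'/k$.} \tag{$*$}
\end{equation}
If \eqref{eq:star} holds, then $S$ suffices for $L/K$ whenever $(L/K,S)$ is hyperbolic.

\noindent
{\rm (4)} If \eqref{eq:star} fails, then there are a Galois extension $L/k(T)$ with $g=2$ and a split embedding problem $G \rightarrow \Gal(L/k(T))$ with no regular solution that is unramified over $L$.
\end{theorem}

\noindent
Part (2) applies in particular to $L=K$ and $S=\emptyset$ if $g \geq 2$. It then realizes every finite group as $\Aut(E/K)$, with $E/K$ unramified and without new constants, for every field $k$.

\begin{proof}[Proof of Theorem \ref{thm:intro1} under Theorem \ref{thm:main}]
Let $f$ be the minimal polynomial of a primitive element, integral over $k[T]$, of the Galois closure of $L/k(T)$. By Euclid's argument, the values of $f$ on $k[T]$ have infinitely many prime divisors. One that does not divide the discriminant of $f$ gives a place $P$ that splits completely in $L$. The group $\Aut(L/k(T))$ acts freely on the $[L:k(T)]$ places above $P$. Hence Theorem \ref{thm:main}(2) applies to any set of three places containing $P$, and to $S=\{P\}$ if $g \geq 1$ or $[L:k(T)] \geq 3$. Condition \eqref{eq:star} is clear if $k^{\sep}=k\overline{k_0}$, and it holds for Hilbertian $k$ by \S\ref{ssec:abs}. So the last assertion follows from Theorem \ref{thm:main}(3).
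\end{proof}

We need the following result, which is proved in Appendix \ref{app}.

\begin{proposition} \label{prop:pi1}
The \'etale fundamental group of a smooth projective connected curve of genus at least $2$ over an algebraically closed field is universal.
\end{proposition}

Let $\Omega$ be the maximal separable algebraic extension of $L$ that is tamely ramified, and unramified outside $S$. It contains $k^{\sep}$. Set
$$\Pi=\Aut(\Omega/K), \quad U=\Gal(\Omega/L), \quad \Pi_0=N_\Pi(U), \quad \Delta=\ker(\Pi \rightarrow \GG_k).$$
The extension $\Omega/K$ need not be normal, but $\Pi$ is the Galois group of $\Omega$ over its fixed field $K_1 \subseteq L$. Replacing $L$ by a finite extension $E \subseteq \Omega$ does not change $\Omega$. Hence every $K$-automorphism of $E$ extends to $\Omega$, that is, $\Aut(E/K)=\Aut(E/K_1)$. Moreover, $E \cap \overline{k}=L \cap \overline{k}$ if and only if $\Gal(\Omega/E)$ and $U$ have the same image in $\GG_k$. By Theorem \ref{thm:crit},
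\begin{equation} \label{eq:suff}
S \text{ suffices for } L/K \iff \Delta \text{ is universal and } Z_{\Pi_0}(U) \subseteq U,
\end{equation}
and any failure already occurs for a split embedding problem.

Purely inseparable extensions preserve Galois groups and their inertia subgroups. So $\Delta_U=\Delta \cap U$ is the tame fundamental group of $X \setminus \Sigma$, even if $k$ is imperfect. Recall from \cite[Expos\'e XIII, Corollaire 2.12]{SGA1} that it is a quotient of the corresponding group in characteristic $0$, with the same maximal pro-$\ell$ quotient for every prime $\ell \neq \mathrm{char}(k)$. In the hyperbolic case, the Riemann--Hurwitz formula then shows that all sufficiently small open subgroups of $\Delta_U$ correspond to covers of $X$ of genus at least $2$.

The next lemma is the usual argument for the triviality of the center of $\Delta_U$; compare \cite[\S1]{Tam97}.

\begin{lemma} \label{lem:center}
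Suppose $(L/K,S)$ is hyperbolic. Let $\ell \neq \mathrm{char}(k)$ be a prime, and let $z \in \Pi$ commute with all pro-$\ell$ elements of $\Delta_U$. Then $z$ fixes all roots of unity of $\ell$-power order. If $z \in \Delta$, then $z=1$.
\end{lemma}

\begin{proof}
Let $\Delta_1$ be an open subgroup of $\Delta_U$, normal in $\Pi$, whose associated smooth projective curve $Y$ has genus at least $2$. The group $\Pi$ acts semilinearly on $Y$, and the inclusion $H^1(Y,\Zz_\ell) \subseteq \mathrm{Hom}(\Delta_1,\Zz_\ell)$ is equivariant. A homomorphism $\Delta_1 \rightarrow \Zz_\ell$ is determined by its values on pro-$\ell$ elements. Hence $z$ acts trivially on $H^1(Y,\Zz_\ell)$ and, by the cup product, on $H^2(Y,\Zz_\ell)=\Zz_\ell(-1)$. This is the first claim. If $z \in \Delta$, it induces a $\overline{k}$-automorphism of $Y$ with negative Lefschetz number, which must be the identity. So $z \in \Delta_1$, and $\Delta_1$ can be taken arbitrarily small.
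\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(L/K,S)$ is not hyperbolic, then $\Delta_U$ is abelian, and (1) follows from \eqref{eq:suff}.

Suppose $(L/K,S)$ is hyperbolic. An open subgroup of $\Delta$ maps onto the fundamental group of a projective curve of genus at least $2$, so $\Delta$ is universal by Proposition \ref{prop:pi1}. Set $Z=Z_{\Pi_0}(U)$. For (2) and (3), it remains to show that $Z \subseteq U$. By \S\ref{ssec:hyper} and Lemma \ref{lem:center}, the group $Z_\infty(\Delta_U)$ has no non-trivial pro-$p$ element, for any prime $p$. Hence $Z \cap \Delta_U=1$. As both groups are normal in $\Pi_0$, they commute. Using Lemma \ref{lem:center} again, we get that
\begin{equation} \label{eq:Z}
\text{$Z$ centralizes $\Delta_U$, injects into $\GG_k$, and fixes all roots of unity.}
\end{equation}

We now prove (2). Let $x \neq y$ be points of $\Sigma$. Then $g \geq 1$ or $|\Sigma| \geq 3$. So the standard presentation of the pro-$\ell$ fundamental group gives a Galois cover of $X$ of $\ell$-power degree that is ramified at $y$ and unramified outside $\Sigma \setminus \{x\}$. Thus inertia subgroups of $\Delta_U$ above $x$ and above $y$ are never equal. By \eqref{eq:Z}, the group $Z$ therefore fixes every point of $\Sigma$. Its image in $\Aut(L/K)=\Pi_0/U$ then fixes every place above $S$, and is trivial by assumption.

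Next, we prove (3). Set $k'=L \cap \overline{k}$, so that $U$ maps onto $\GG_{k'}$. The image of $Z \cap U$ lies in $Z_\infty(\GG_{k'})$, and we claim that it fixes $\overline{k_0}$. In positive characteristic, this is contained in \eqref{eq:Z}. In characteristic $0$, this image lies in the kernel of the outer action of $\GG_{k'}$ on $\Delta_U$, by \eqref{eq:Z}. For every hyperbolic curve over a field of characteristic $0$, that kernel fixes $\overline{\Qq}$ by a theorem of Hoshi and Mochizuki \cite[Theorem C]{HM11}, which extends work of Belyi and Matsumoto. This proves the claim. Now \eqref{eq:star} and \eqref{eq:Z} give $Z \cap U=1$. Hence $Z$ is identified with a finite subgroup of $\GG_k$ that fixes $\sqrt{-1}$, and so $Z=1$.

Finally, we prove (4). Choose $k'$ and $1 \neq z \in Z_\infty(\GG_{k'})$ such that $z$ fixes $\overline{k_0}$. Let $k''/k$ be a finite Galois extension that contains $k'$ and on which $z$ acts non-trivially. Let $F/k_0(T)$ be a separable quadratic extension of genus $2$, and let $\Omega_0$ be the maximal unramified extension of $F$, which is Galois over $k_0(T)$. Take $K=k(T)$, $L=Fk''$, and $S=\emptyset$, so that $\Pi_0=\Pi$. The fundamental group of a projective curve is invariant under extension of separably closed fields, hence $\Omega=\Omega_0k^{\sep}$. As $\Omega_0$ and $k^{\sep}$ are linearly disjoint over $\overline{k_0}$, the normal subgroup $H=\Gal(\Omega/\Omega_0k)$ of $\Pi$ maps isomorphically onto $\GG_{k\overline{k_0}}$. Let $\tilde{z} \in H$ lift $z$. For $u_i \in U$, the commutators $[\tilde{z},u_1,\dots,u_n]$ lie in $H$, and their images in $\GG_k$ tend uniformly to $1$, since $U$ maps into $\GG_{k'}$. Thus $\tilde{z} \in Z_\Pi(U)$. But $\tilde{z} \notin U$, and we conclude by \eqref{eq:suff}.
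\end{proof}

\begin{remark} \label{rk:example}
Here is an explicit example in which ramification is unavoidable. Take $k=\Cc((u))$, $K=k(T)$, $L=K(\sqrt{u(T^6-1)})$, and $S=\emptyset$. Then $\Omega=\Omega_0\overline{k}$, where $\Omega_0$ is the maximal unramified extension of $\Cc(T,\sqrt{T^6-1})$. The subgroup $\Gal(\Omega/\Omega_0k) \cong \widehat{\Zz}$ is central in $\Pi$ and acts non-trivially on $L$. So $\Aut(E/K)$ has non-trivial center for every finite unramified extension $E/L$, and no such $E$ solves $S_3 \rightarrow \Gal(L/K)$.
\end{remark}

\section{Proof of Theorem \ref{thm:intro2}} \label{sec:fields}

We apply Theorem \ref{thm:crit} with $\Pi=\Delta=\GG_K$, in which case all solutions are $\Delta$-regular. Two lemmas are needed to interpret its third condition. The first is close to known restrictions on direct products as absolute Galois groups (see \cite{Koe05}); we give a direct proof.

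\begin{lemma} \label{lem:product}
Let $R$ and $F$ be pro-$p$ groups with a common non-abelian finite quotient $Q$. Then $R \times F$ is not an absolute Galois group.
\end{lemma}

\begin{proof}
Suppose it is. We first show that, for every subgroup $H$ of $R \times F$, each homomorphism $H \rightarrow \Zz/p\Zz$ lifts to $\Zz_p$. In characteristic $p$, this holds as $H$ is a free pro-$p$ group. Otherwise, $H$ acts trivially on $\mu_p$, and $H^1(H,\Zz_p(1)) \rightarrow H^1(H,\mu_p)$ is surjective by Kummer theory. So it suffices to show that the $p$-adic cyclotomic character $\theta$ is trivial. Let $1 \neq r \in R$ and $1 \neq f \in F$. The surjectivity for $H=\langle r \rangle \times \langle f \rangle$ gives a cocycle $c$ with $c(r) \not\equiv 0$ and $c(f) \equiv 0$ modulo $p$. As $r$ and $f$ commute,
$$(\theta(f)-1)c(r)=(\theta(r)-1)c(f).$$
Hence $\theta(f)-1 \in p(\theta(r)-1)\Zz_p$. The same holds with $r$ and $f$ exchanged, so $\theta(r)=\theta(f)=1$.

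Now choose a central subgroup $Y$ of $Q$ of order $p$ contained in $[Q,Q]$. Denote images in $Q$ by bars. Then $H=\{(r,f) : \bar{r}\bar{f}^{-1} \in Y\}$ is a subgroup of $R \times F$, and $(r,f) \mapsto \bar{r}\bar{f}^{-1}$ is a homomorphism $H \rightarrow Y \cong \Zz/p\Zz$. Lift it to $\Zz_p$, and let $\psi$ be the restriction of the lift to $R_Y=H \cap R$, which is the preimage of $Y$ in $R$. As $H$ projects onto $R$, the map $\psi$ is invariant under conjugation by $R$. Its composite with the transfer $R \rightarrow R_Y^{\mathrm{ab}}$ therefore extends $[R:R_Y]\psi$ to $R$. As $\Zz_p$ is torsion-free, $\psi$ vanishes on $R_Y \cap [R,R]$. But this group maps onto $Y$, a contradiction.
\end{proof}

The second lemma rests on a theorem of Koenigsmann (\cite[Theorem 1]{Koe03}; see also \cite[Theorem 5.4.3]{EP05}). Suppose a Sylow $p$-subgroup of $\GG_F$ is neither procyclic nor isomorphic to $\Zz_2 \rtimes \Zz/2\Zz$, and has a non-trivial abelian normal subgroup. Then the field $F$ has a Henselian valuation whose residue characteristic is not $p$ and whose value group is not $p$-divisible.

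\begin{lemma} \label{lem:cyclic}
If $\GG_K$ has a non-trivial abelian normal subgroup, then it has a non-trivial procyclic normal pro-$p$ subgroup, for some prime $p$.
\end{lemma}

\begin{proof}
Passing to a Sylow subgroup, we get an abelian normal pro-$p$ subgroup $A \neq 1$. Assume it is not procyclic. By Koenigsmann's theorem, its fixed field $F$ has a Henselian valuation $v$ of residue characteristic different from $p$, with non-trivial inertia group $I \subseteq A$.

We may assume that $v$ is invariant under $\Gal(F/K)$; see \cite[\S4.4]{EP05} for the facts used here. If the residue field of $v$ is separably closed, replace $v$ by the canonical Henselian valuation of $F$. This is an invariant coarsening of $v$ with separably closed residue field, so its residue characteristic is not $p$ and its inertia group is $A$. Otherwise, $v$ is comparable with each of its conjugates, and hence equal to them, as $F/K$ is algebraic.

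The extension of $v$ to $K^{\sep}$ is then invariant under $\GG_K$. So $I$ is normal in $\GG_K$ and, being tame, it is acted on through the cyclotomic character. Hence all procyclic subgroups of $I$ are normal in $\GG_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
Assume (1). By Theorem \ref{thm:crit}, the group $\Pi=\GG_K$ is universal and $Z_\Pi(U) \subseteq U$ for every open normal subgroup $U$. Suppose $\Pi$ has a non-trivial abelian normal subgroup, and let $R$ be a subgroup as in Lemma \ref{lem:cyclic}. Choose an open normal subgroup $U$ that does not contain $R$ and acts trivially on $R/R^p$. Then $[R^{p^i},U] \subseteq R^{p^{i+1}}$ for all $i \geq 0$. Hence $R \subseteq Z_\Pi(U) \subseteq U$, a contradiction.

Conversely, assume (2). We claim that $Z_\infty(U_1)=1$ for every open normal subgroup $U_1$ of $\Pi$. Otherwise, let $R \neq 1$ be a Sylow $p$-subgroup of the pronilpotent group $Z_\infty(U_1)$. It is normal in $\Pi$, and so its center is trivial by (2). In particular, $R$ has a non-abelian finite quotient $Q$, and $C=C_{U_1}(R)$ meets $R$ trivially. By \S\ref{ssec:hyper}, the group $C$ contains all pro-$\ell$ elements of $U_1$ for $\ell \neq p$. Thus $U_1/C$ is pro-$p$ and $C$ is universal. Hence some pro-$p$ subgroup $F$ of $C$ maps onto $Q$. Then $R \times F$ is a subgroup of $\GG_K$, contrary to Lemma \ref{lem:product}.

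Now let $U$ be any open subgroup, $\Pi_0=N_\Pi(U)$, and $U_1 \subseteq U$ an open normal subgroup of $\Pi$. By the claim, $Z_{\Pi_0}(U) \cap U_1=1$. So $Z_{\Pi_0}(U)$ is a finite normal subgroup of the infinite absolute Galois group $\Pi_0$, and it is trivial by \S\ref{ssec:abs}. Theorem \ref{thm:crit} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:intro}]
In both cases, $\GG_K$ is universal. Suppose it has a non-trivial abelian normal subgroup $A$, which we may take to be pro-$p$. A Sylow $p$-subgroup of $\GG_K$ contains $A$ and involves all finite $p$-groups. By Koenigsmann's theorem, $K$ has a non-trivial Henselian valuation, which is excluded in case (1). In case (2), let $K'/K$ be a Hilbertian finite separable extension. By \S\ref{ssec:abs}, one has $A \cap \GG_{K'}=1$, so $A$ is finite and hence trivial, a contradiction. It remains to apply Theorem \ref{thm:intro2}.
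\end{proof}

\appendix

\section{Proofs of Lemma \ref{lem:simple} and Proposition \ref{prop:pi1}} \label{app}

\subsection{Proof of Lemma \ref{lem:simple}} \label{app1}

A finite subgroup of $\GL_d$ over any field does not involve $A_{n_1}$ if $n_1$ is large in terms of $d$. Indeed, for $\ell \in \{2,3\}$ different from the characteristic, its $\ell$-subgroups are monomial over the algebraic closure, so their derived length is bounded in terms of $d$. For alternating groups, the trivial Sylow subgroup has the required property. By the classification of finite simple groups, it therefore suffices to treat classical groups of large dimension.

Such a group is $I'/Z(I')$, where $I'=[I,I]$, and where $I$ is either $\GL(W)$ or the isometry group of a non-degenerate Hermitian, alternating, or quadratic form on $W$. Here $W$ is a vector space over $\Ff=\Ff_{q^2}$ in the Hermitian case, and over $\Ff=\Ff_q$ otherwise. Let $w$ be the dimension of $W$ in the linear case, and its Witt index otherwise. Let $e \geq 3$ be the least odd integer with $e \geq \sqrt{w}$, and set $n=\lfloor w/e \rfloor$. Then $n$ tends to infinity with $w$.

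By Zsigmondy's theorem, there is a prime $r$ modulo which $q$ has order $e$. One has $n \leq e<r$, and $r$ divides neither $2q(q^2-1)$ nor any $q^i+1$. By the order formulas for the classical groups, the $r$-part of $|I|$ is that of $\prod_{i=1}^w(q^i-1)$. As $n<r$, it equals $c^n$, where $c$ is the $r$-part of $q^e-1$.

Write $W=W_0 \oplus W_1 \oplus \dots \oplus W_n$ as follows. In the linear case, $W_1,\dots,W_n$ have dimension $e$. Otherwise, the sum is orthogonal and each of $W_1,\dots,W_n$ is a sum of $e$ hyperbolic planes. The group $\GL_e(\Ff)$ acts on $W_1$, in the second case by isometries that preserve two complementary totally singular subspaces. Inside a Singer cycle, it has a cyclic subgroup $P_1$ of order $c$ whose non-trivial elements fix no non-zero vector of $W_1$. Transport $P_1$ to groups $P_i$ acting on the other $W_i$, $i \geq 2$. Then $P=P_1 \times \dots \times P_n$ is a Sylow $r$-subgroup of $I$.

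The spaces $W_1,\dots,W_n$ are the minimal non-zero spaces of the form $(x-1)W$ with $x \in P$. Hence $N_I(P)$ permutes them, and it induces all of $S_n$ by construction. Finally, $I/I'$ and $Z(I')$ are abelian of order prime to $r$. So $P$ maps onto a Sylow subgroup of $I'/Z(I')$, whose normalizer $N_{I'}(P)/Z(I')$ has $A_n$ as a composition factor. \qed

\subsection{Proof of Proposition \ref{prop:pi1}}

Let $Y$ be the curve, $g$ its genus, and $\kappa$ the base field. In characteristic $0$, the group $\pi_1(Y)$ maps onto a free profinite group of rank $2$, and we are done. Suppose $\mathrm{char}(\kappa)=p>0$, and let $n \geq 3$ be a prime. We use the following results.

\smallskip

\noindent
(i) Let $\mathcal{M}$ be the moduli space of stable bundles of rank $n$ and trivial determinant on $Y$. It has dimension $(n^2-1)(g-1)$. Frobenius-periodic bundles are dense in it, by Ducrohet and Mehta \cite[Proposition 4.1 and Corollary 5.1]{DM10}, and they are trivialized by finite \'etale covers \cite{LS77}. Thus the bundles attached to irreducible representations $\rho : \pi_1(Y) \rightarrow \SL_n(\kappa)$ with finite image contain a dense subset of $\mathcal{M}$.

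\smallskip

\noindent
(ii) By Larsen and Pink \cite[Theorem 0.2]{LP11}, there is a constant $j(n)$ with the following property. Every finite subgroup $H$ of $\GL_n(\kappa)$ has normal subgroups $H_3 \subseteq H_2 \subseteq H_1$ such that $[H:H_1] \leq j(n)$, the group $H_1/H_2$ is a direct product of simple groups of Lie type in characteristic $p$, the group $H_2/H_3$ is abelian, and $H_3$ is a $p$-group.

\smallskip

\noindent
(iii) Let $\mathbf{G}$ be a simple simply connected algebraic group in characteristic $p$, and $\mathbf{G}^F$ an associated finite group of Lie type. By Steinberg \cite{Ste63}, every irreducible $\kappa[\mathbf{G}^F]$-module is the restriction of a tensor product of Frobenius twists of irreducible $\mathbf{G}$-modules with $p$-restricted highest weights.

\smallskip

Firstly, we find $\rho$ as in (i) that is not induced from a character and whose image has order greater than $nj(n)$. This is a dimension count, of a kind also used in \cite{Wei22}. As $\pi_1(Y)$ is finitely generated, only finitely many irreducible representations, up to isomorphism, have image of order at most $nj(n)$. Likewise, there are only finitely many connected \'etale covers $f : Y' \rightarrow Y$ of degree $n$. If $\rho$ is induced from a character, its bundle is $f_*\mathcal{L}$ for one of these covers and some $\mathcal{L} \in \mathrm{Pic}^0(Y')$. Such points of $\mathcal{M}$ lie in a closed subset of dimension at most
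$$\dim \mathrm{Pic}^0(Y')=n(g-1)+1<(n^2-1)(g-1).$$
By (i), the required $\rho$ exists.

Secondly, let $H$ be the image of $\rho$. As $n$ is prime and $\rho$ is not induced from a character, Clifford's theorem shows that every normal subgroup of $H$ is scalar or irreducible. In (ii), one has $H_3=1$ since $H$ is irreducible. So $H_2$ is abelian, hence scalar and of order at most $n$. From $|H|>nj(n)$, we get $H_1 \neq H_2$. Thus $H_1$ is irreducible, and it is the central product of $H_2$ and of quasisimple groups. The representation is a tensor product over these factors. As $n$ is prime, there is just one quasisimple factor, and it is irreducible.

Finally, let $n$ tend to infinity through the primes. The order of the simple group $H_1/H_2$ then tends to infinity. So, for large $n$, it is not among the finitely many groups with an exceptional Schur multiplier, and its universal central extension is a group $\mathbf{G}^F$ as in (iii); see \cite[Chapter 24]{MT11}. By (iii), the prime $n$ is the dimension of a single irreducible $\mathbf{G}$-module with $p$-restricted highest weight. As $p$ is fixed, only finitely many such dimensions occur in bounded rank. Hence the rank of $\mathbf{G}$ tends to infinity. Therefore $\pi_1(Y)$ involves simple classical groups of unbounded dimension and, by \S\ref{app1}, alternating groups of unbounded degree. \qed

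\end{document}
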